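\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{rem}{\bf Remark}
\newcommand{\ld}{\mathsf{I}}
\newcommand{\dle}{\mathrel{\dot{\leq}}}
\newcommand{\dge}{\mathrel{\dot{\geq}}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\DDF}{\mathrm{DDF}}

\begin{document}

\title{The Optimal Diversity-Multiplexing Tradeoff of the MIMO Half-Duplex Relay Channel with Receiver Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal diversity-multiplexing tradeoff is determined for the half-duplex $(m,k,n)$ relay channel in which each node knows only its incoming channels. The result holds for all numbers of antennas and all multiplexing gains. This is the channel knowledge under which Karmakar and Varanasi computed the tradeoff of the dynamic decode-and-forward (DDF) protocol. The converse covers every causal relay strategy. It is met by quantize-map-and-forward with an explicit listening time, with a loss of $O(1/l)$ in multiplexing gain at block length $l$ and no side information at the destination. The inverse of the tradeoff is a minimum of finitely many explicit rational functions. A necessary and sufficient condition for DDF to be optimal follows. On the $(2,2,2)$ channel, over an interval of multiplexing gains, the optimal tradeoff is strictly above those of DDF and of all static schedules, and strictly below the tradeoff with global channel knowledge. Finally, the full-duplex tradeoff is attained whenever $k\leq 3|m-n|+1$, and this condition is also necessary when $\min\{m,n\}>k^2+k$.
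\end{abstract}

\section{Introduction}

A half-duplex relay must decide how long to listen before it transmits. In slow fading the best choice depends on all three links, but a relay can normally measure only the link from the source. This paper determines what can be achieved under that restriction, in terms of the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}. The source, relay and destination have $m$, $k$ and $n$ antennas.

In the dynamic decode-and-forward (DDF) protocol of \cite{AES}, the relay listens until it can decode. Karmakar and Varanasi \cite{KV1} obtained the DMT of DDF for every $(m,k,n)$ as the solution of a two-variable optimization problem. They assumed long codewords, receiver channel state information (CSI), and a destination that is told the switching time. Further closed forms for small arrays appear in \cite{YKC,KKY}. The DMT of static schedules was studied in \cite{YE,LVY}. In \cite{KV2}, Karmakar and Varanasi found the optimal DMT when the switching time may depend on \emph{all} the channel matrices. Their achievability uses the quantize-map-and-forward (QMF) scheme of \cite{ADT}.

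Under receiver CSI, these results give bounds on the optimal DMT from both sides. The bounds are known to meet for the $(1,1,1)$ channel \cite{PAT}, for the $(1,k,1)$ and $(n,1,n)$ channels, and in certain ranges of multiplexing gain \cite{KV2}. Whether global CSI is needed in general was raised in \cite{KV3,KV2} and answered only in part. The closest earlier converse is that of Kolte, \"Ozg\"ur and Diggavi \cite{KOD}, who treated receiver CSI for single-antenna nodes with unequal link strengths. They observed that either DDF or static QMF was optimal in every case solved until then. They proved that a dynamic form of QMF is needed with two parallel relays, and gave numerical evidence of this for a single relay.

Here the receiver-CSI problem is solved for every $(m,k,n)$ and every multiplexing gain (Theorem~\ref{thm:main}). The DMT of one protocol in \cite{KV1} is thus replaced by the best DMT of any protocol with the same channel knowledge. Dynamic QMF, and the idea of a cut-set bound whose schedule depends only on the source-relay link, are taken from \cite{KOD}. The new ingredients are the optimal listening rule and a matching converse for matrix channels. The converse rests on the fact that the likeliest way for the cut around the source to fade leaves the source-relay link as strong as that fade permits.

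Section~\ref{sec:model} gives the model, and Section~\ref{sec:exp} the required random matrix estimates. Section~\ref{sec:dmt} derives the optimal DMT, and Section~\ref{sec:closed} solves the resulting optimization problem. Section~\ref{sec:comp} compares the answer with DDF, static, global-CSI and full-duplex relaying. Section~\ref{sec:concl} concludes, and the longer proofs are in the appendices.

\emph{Notations:} We write $x\land y=\min\{x,y\}$, $x^+=\max\{x,0\}$ and $\omega(x)=(x-\lfloor x\rfloor)(\lceil x\rceil-x)$. Logarithms are to base 2, $\rho$ is the SNR, and $\ld(M)=\log\det(I+\rho MM^\dagger)$. The relation $g\dle h$ means $g\leq\rho^{o(1)}h$, and $g\asymp h$ means that $g/h$ lies between positive constants. The point-to-point DMT is $d_{m,n}(r)=(m-r)(n-r)+\omega(r)$ for $0\leq r\leq m\land n$, and zero for larger $r$. The full-duplex DMT \cite{YE} is $d_\FD(r)=d_{m+k,n}(r)\land d_{m,n+k}(r)$. We abbreviate $c(y)=d_{m,k}(y)$.

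\section{System Model}
\label{sec:model}

Let $A=H_{SD}\in\mathbb C^{n\times m}$, $B=H_{RD}\in\mathbb C^{n\times k}$ and $C=H_{SR}\in\mathbb C^{k\times m}$. These matrices are independent, have i.i.d.\ $\mathcal{CN}(0,1)$ entries, and stay fixed over a block of $l$ channel uses. At time $i$ the destination receives
\[
Y_D[i]=\sqrt\rho\,AX_S[i]+\sqrt\rho\,BX_R[i]+Z_D[i].
\]
The relay either transmits and receives nothing, or listens. When it listens, $X_R[i]=0$ and it receives $Y_R[i]=\sqrt\rho\,CX_S[i]+Z_R[i]$. All noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The matrices of the cuts around the destination and the source are
\[
U=[A\ \ B],\qquad V=\begin{bmatrix}A\\ C\end{bmatrix}.
\]

The source has no CSI, the relay knows $C$, and the destination knows $A$ and $B$. At each time the relay's mode and input may be any function of $C$, its past observations and private randomness. In particular, it may switch many times. The power constraints are short-term: $E\|X_S\|_F^2\leq ml$, and $E[\|X_R\|_F^2\mid C]\leq kl$ for every $C$.

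For $0<r\leq m\land n$, let $d^*(r)$ be the supremum of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$ over all families of codes of rate $(r+o(1))\log\rho$. Here $P_e$ is the average error probability, and the block length may depend on $\rho$.

\section{Joint Exponents of Correlated Channel Matrices}
\label{sec:exp}

For $0<t<1$, let $N_M(t)$ be the number of eigenvalues of $MM^\dagger$ that exceed $\rho^{-t}$. We call it the rank of $M$ at level $t$. Let $\hat a,\hat u,\hat v,\hat y$ be the integrals over $(0,1)$ of $N_A,N_U,N_V,N_C$. Then $\ld(A)\geq\hat a\log\rho$, and likewise for the other three matrices.

By interlacing, appending a row or column raises $N_M(t)$ by 0 or 1. Hence $\hat y\leq\hat v\land k$, and $(\hat a,\hat u)$ and $(\hat a,\hat v)$ lie, respectively, in
\begin{align*}
\Pi_D&=\{(a,u):0\leq a\leq m\land n,\ a\leq u\leq n\land(a+k)\},\\
\Pi_S&=\{(b,v):0\leq b\leq m\land n,\ b\leq v\leq m\land(b+k)\}.
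\end{align*}
On these polygons define
\begin{align*}
q_D(a,u)&=(m-a)(n-a)+(n-u)(k+a-u),& F_D&=q_D+\tfrac12[\omega(a)+\omega(u)+\omega(u-a)],\\
q_S(b,v)&=(m-b)(n-b)+(m-v)(k+b-v),& F_S&=q_S+\tfrac12[\omega(b)+\omega(v)+\omega(v-b)].
\end{align*}
The lines on which one coordinate, or the difference of the two, is an integer cut each polygon into triangles. The word \emph{edge} will mean a side of one of these triangles.

\begin{lemma}\label{lem:F}
The following hold, with (i) and (ii) also valid for $F_S$.
\begin{enumerate}
\item[(i)] If $(a(t),u(t))\in\Pi_D\cap\mathbb Z^2$ has mean $(a,u)$ over $(0,1)$, then $\int_0^1q_D(a(t),u(t))\,dt\geq F_D(a,u)$. Equality holds for the staircase $(\lfloor a+t\rfloor,\lfloor u+t\rfloor)$.
\item[(ii)] $F_D$ is convex, affine on each triangle, and strictly decreasing in each coordinate.
\item[(iii)] $F_D(a,u)\geq d_{m+k,n}(u)$, with equality at $a=u\land m$. Likewise $F_S(b,v)\geq d_{m,n+k}(v)$, with equality at $b=v\land n$.
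\item[(iv)] $F_D(a,n\land(a+k))=F_S(a,m\land(a+k))=d_{m,n}(a)$, and $F_S(b,v)\geq d_{m,n}(b)+c(v)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Up to an affine function, $q_D$ equals $\frac12[a^2+u^2+(u-a)^2]$. The function $x^2+\omega(x)$ is the convex, piecewise linear interpolant of $x^2$ at the integers. An integer-valued function with mean $x$ therefore has mean square at least $x^2+\omega(x)$, with equality if it takes only two consecutive values. On the staircase this is true of $a(t)$, $u(t)$ and $u(t)-a(t)$. This proves (i) and the first two claims of (ii).

Along horizontal and vertical edges the increments of $q_D$ are $-(m+u-2a-1)$ and $-(n+k+a-2u-1)$. Both are negative, which completes (ii). Parts (iii) and (iv) are immediate at integer points, and follow elsewhere by integrating along the staircase.
\end{IEEEproof}

Put $G(a,u,v)=F_D(a,u)+F_S(a,v)-d_{m,n}(a)$.

\begin{lemma}\label{lem:tail}
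If $X$ is any of $c(\hat y)+F_D(\hat a,\hat u)$, $F_S(\hat a,\hat v)$ or $G(\hat a,\hat u,\hat v)$, then $\Pr\{X\geq d\}\dle\rho^{-d}$ for all $d\geq0$.
\end{lemma}

\begin{lemma}\label{lem:low}
Let $(a,u)\in\Pi_D$ and $(b,v)\in\Pi_S$.
\begin{enumerate}
\item[(a)] $\Pr\{\ld(A)\leq a\log\rho+O(1),\ \ld(U)\leq u\log\rho+O(1)\}\dge\rho^{-F_D(a,u)}$.
\item[(b)] There is a set $\Omega$ with $\Pr\{C\in\Omega\}\dge\rho^{-c(v)}$ such that, uniformly over $C\in\Omega$, we have $\ld(C)\leq v\log\rho+O(1)$ and
\[
\Pr\{\ld(A)\leq b\log\rho+O(1),\ \ld(V)\leq v\log\rho+O(1)\mid C\}\dge\rho^{c(v)-F_S(b,v)}.
\]
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:exp}. The unconditional exponents are closed forms of exponents obtained from eigenvalue densities in \cite{KV1,LVY,KV2}; the proof given here does not use those densities. The conditional statement in Lemma~\ref{lem:low}(b) is what makes the converse possible.

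\section{DMT with Receiver CSI}
\label{sec:dmt}

For $P=(a,u)\in\Pi_D$, $Q=(b,v)\in\Pi_S$ and a listening fraction $f\in[0,1]$, the normalized cut values are
\[
R_D(P,f)=fa+(1-f)u,\qquad R_S(Q,f)=(1-f)b+fv.
\]
The first is nonincreasing in $f$ and the second is nondecreasing.

\begin{thm}\label{thm:main}
For all $m,k,n$ and all $0<r\leq m\land n$, the optimal DMT is $d^*(r)=D(r)$, where
\begin{equation}\label{eq:main}
D(r)=\min_{\substack{P\in\Pi_D,\ Q=(b,v)\in\Pi_S,\ f\in[0,1]\\ R_D(P,f)\leq r,\ R_S(Q,f)\leq r}}\ \max\big\{F_S(Q),\ c(v)+F_D(P)\big\}.
\end{equation}
The converse holds even if the destination also knows $C$. With a fixed block length $l$, every diversity order below $D(r+K/l)$ is achievable, where $K=2km+mn+n$.
\end{thm}

The points $P$ and $Q$ describe two fades that the relay cannot tell apart. One of them causes an outage if the relay listens too long, and the other if it stops too early. The direct link may have different strengths, $a$ and $b$, in the two.

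We first record a consequence of Lemma~\ref{lem:F}. Taking $f=0$, $P=(r,r)$, $Q=(r,m\land(r+k))$ gives $D(r)\leq d_{m+k,n}(r)$. Taking $f=1$, $P=(r,n\land(r+k))$, $Q=(r,r)$ gives $D(r)\leq d_{m,n+k}(r)$. Thus $D\leq d_\FD$. Also, by Lemma~\ref{lem:F}(iii),
\begin{equation}\label{eq:big}
F_D(a,u)<d_\FD(r)\ \Rightarrow\ u>r,\qquad F_S(b,v)<d_\FD(r)\ \Rightarrow\ v>r.
\end{equation}

\subsection{Achievability}

\begin{lemma}\label{lem:code}
Let $f$ be any function of the CSI available to the relay, with values in $[0,1]$. Fix $l$ and put $r'=r+K/l$. There are codes of length $l$ and multiplexing gain $r$, in which the relay listens for $\lceil fl\rceil$ symbols and the destination knows only $A$ and $B$, such that
\[
P_e\dle\rho^{-m(n+k)}+\Pr\big\{R_D((\hat a,\hat u),f)\land R_S((\hat a,\hat v),f)<r'\big\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:code}. The scheme is a finite-length version of QMF \cite{ADT}. The switching time is decoded jointly with the message, as Kumar and Caire \cite{KC} did for single-antenna DDF.

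Fix $0\leq d<D(r')$. The relay listens for the fraction $f=f(\hat y)$, where
\begin{equation}\label{eq:rule}
f(y)=\max\left\{\frac{(r'-b)^+}{(r'-b)^++v-r'}\ :\ (b,v)\in\Pi_S,\ v\geq y,\ F_S(b,v)\leq d\right\}.
\end{equation}
The set in \eqref{eq:rule} is compact. It contains the point $(m\land n,\,m\land(n+k))$, at which $F_S=0$, and $v>r'$ on it by \eqref{eq:big}. So $f(y)$ is well defined. It is the least $f$ for which $R_S(Q,f)\geq r'$ throughout the set.

Suppose that $F_S(\hat a,\hat v)\leq d$ and $c(\hat y)+F_D(\hat a,\hat u)\leq d$. We claim that both cuts are at least $r'$. For the source cut this follows from $\hat v\geq\hat y$.

If the destination cut were below $r'$, then $f>0$, because $\hat u>r'$ by \eqref{eq:big}. A maximizer $Q=(b,v)$ in \eqref{eq:rule} would then satisfy $R_S(Q,f)=r'$, $F_S(Q)\leq d$ and $c(v)\leq c(\hat y)$. Using the triple $((\hat a,\hat u),Q,f)$ in \eqref{eq:main} would give $D(r')\leq d$, a contradiction.

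Lemmas~\ref{lem:tail} and~\ref{lem:code} now give $P_e\dle\rho^{-d}$, since $d<d_\FD(0)\leq m(n+k)$. By compactness $D$ is right-continuous, so letting $l$ grow shows that $d^*(r)\geq D(r)$.

\begin{rem}
The point $(b,v)=(0,y)$ gives the ratio $r'/y$, which is the DDF listening time. So DDF listens as if the direct link were absent. The rule \eqref{eq:rule} guards only against those fades of the direct link that are likely enough to affect the diversity order.
\end{rem}

\subsection{Converse}

\begin{lemma}\label{lem:cut}
For any code, let $f(C)$ be the expected fraction of time for which the relay listens, given $C$. For every channel realization, the message $W$ satisfies
\[
\tfrac1l I(W;Y_D)\leq\min\big\{f\,\ld(A)+(1-f)\ld(U),\ (1-f)\ld(A)+f\,\ld(V)\big\}+O(1),
\]
where $f=f(C)$ and the constant depends only on $m,k,n$.
\end{lemma}

This is the half-duplex cut-set bound (cf.\ \cite{Kr,YE,KOD}). A proof is included in Appendix~\ref{app:code}.

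Take a minimizer in \eqref{eq:main} and multiply both of its points by $1-\eta$, for a small $\eta>0$. This gives a triple $(P,Q,f_0)$ whose cuts are at most $(1-\eta)r$ and whose objective is $D(r)+O(\eta)$. Let $\Omega$ be the set that Lemma~\ref{lem:low}(b) associates with $Q$, and fix $C\in\Omega$.

If $f(C)\geq f_0$, consider the event of Lemma~\ref{lem:low}(a), which is independent of $C$. If $f(C)<f_0$, consider the event of Lemma~\ref{lem:low}(b). On the chosen event, Lemma~\ref{lem:cut} gives $\frac1lI(W;Y_D)\leq(1-\eta)r\log\rho+O(1)$. By Fano's inequality the conditional error probability is then at least $\eta-o(1)$. Hence
\[
P_e\dge\rho^{-c(v)}\min\big\{\rho^{-F_D(P)},\ \rho^{c(v)-F_S(Q)}\big\}=\rho^{-D(r)-O(\eta)}.
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{Closed Form Expressions for the DMT}
\label{sec:closed}

\subsection{The general $(m,k,n)$ channel}

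The answer is simplest for the inverse function $r^*(d)=\min\{r\geq0:D(r)\leq d\}$. Fix $0\leq d\leq d_\FD(0)$, and let $r_\FD(d)$ be the inverse of $d_\FD$.

Let $\mathcal P(e)$ be the set of points on edges of $\Pi_D$ at which $F_D=e$. Each edge contains at most one such point, found by linear interpolation. For $v\leq m\land(n+k)$ with $d_{m,n+k}(v)\leq d$, put
\[
b(v)=\min\{b:(b,v)\in\Pi_S,\ F_S(b,v)\leq d\}.
\]
Call such a $v$ \emph{critical} if one of the following holds:
\begin{itemize}
\item $v$ is an integer;
\item $(b(v),v)$ lies on an edge and $F_S(b(v),v)=d$;
\item $v<m\land k$, and $d-c(v)$ is the value of $q_D$ at an integer point of $\Pi_D$.
\end{itemize}
There are finitely many critical values, and each is found by solving a linear equation.

\begin{thm}\label{thm:finite}
For all $m,k,n$,
\begin{equation}\label{eq:finite}
r^*(d)=\min\left\{r_\FD(d),\ \min\frac{uv-ab}{u+v-a-b}\right\}.
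\end{equation}
The inner minimum runs over the finite set given by $v$ critical, $b=b(v)$, $(a,u)\in\mathcal P(d-c(v))$ and $\max\{a,b\}<u\land v$.
\end{thm}

The proof is in Appendix~\ref{app:finite}. The coordinates of each candidate are piecewise affine in $d$. So $r^*$ is piecewise a quadratic divided by an affine function.

\subsection{The $(2,2,2)$ channel}

\begin{thm}\label{thm:222}
The optimal DMT of the $(2,2,2)$ channel with receiver CSI is
\[
d^*(r)=\begin{cases}
8-5r,&0<r\leq1;\\
(22-13r)/(4-r),&1\leq r\leq 11/8;\\
(55-32r)/7,&11/8\leq r\leq3/2;\\
4-2r,&3/2\leq r\leq2.
\end{cases}
\]
\end{thm}

The proof is in Appendix~\ref{app:222}.

\section{A Comparative Study}
\label{sec:comp}

\subsection{The DDF protocol}

Let $\Phi_r(f)=\min\{F_D(P):P\in\Pi_D,\ R_D(P,f)\leq r\}$. By \cite[Theorem 3]{KV1}, the error exponent of DDF is that of the event $f\,\ld(A)+(1-f)\ld(U)\leq r\log\rho$, with $f=1\land(r\log\rho/\ld(C))$. Lemmas~\ref{lem:tail} and~\ref{lem:low} evaluate this exponent as
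\begin{equation}\label{eq:ddf}
d_\DDF(r)=\min_{0\leq y\leq m\land k}\big\{c(y)+\Phi_r(1\land r/y)\big\}.
\end{equation}
This is the main result of \cite{KV1} in the present notation.

\begin{thm}\label{thm:ddf}
Let $0<r<m\land n$. Then $d_\DDF(r)=d^*(r)$ if and only if either $d_\DDF(r)=d_\FD(r)$, or some minimizer $y\geq r$ in \eqref{eq:ddf} satisfies $\Phi_r(r/y)\geq mn$.
\end{thm}

\begin{IEEEproof}
We have $d_\DDF\leq d^*\leq d_\FD$, so the first condition is sufficient. Under the second, use $Q=(0,y)$ and $f=r/y$ in \eqref{eq:main}. Since $F_S(0,y)=mn+c(y)$, this gives $d^*(r)\leq d_\DDF(r)$.

Conversely, suppose $d_\DDF(r)=d^*(r)=d<d_\FD(r)$, and let $(P,Q,f)$ attain \eqref{eq:main}. By \eqref{eq:big}, $u,v>r$, so $a,b\leq r$. Put $y=v\land k$ and $f'=1\land r/y$. Then
\[
f\leq\frac{r-b}{v-b}\leq\frac rv\leq f'.
\]
Assume that $f<f'$. Then $R_D(P,f')<r$. Also $F_D(P)\geq d_{m,n}(r)>0$, so moving $P$ slightly toward the zero of the convex function $F_D$ shows that $\Phi_r(f')<F_D(P)$. This gives $d_\DDF(r)<c(v)+F_D(P)\leq d$, a contradiction.

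Hence $f=f'$, which forces $b=0$, $v=y$ and $f=r/y$. The chain $d\leq c(y)+\Phi_r(r/y)\leq c(y)+F_D(P)\leq d$ shows that $y$ is a minimizer. Finally, $mn+c(y)=F_S(Q)\leq d$ gives $\Phi_r(r/y)\geq mn$.
\end{IEEEproof}

\subsection{Static schedules and global CSI}

\begin{cor}\label{cor:static}
If $r\geq m\land k$, then $d^*(r)$ is approached by schedules that do not depend on the channel.
\end{cor}

\begin{IEEEproof}
By \eqref{eq:big}, every point with $F_S(b,v)\leq d$ has $v>r'\geq m\land k\geq\hat y$. The constraint $v\geq y$ in \eqref{eq:rule} is therefore vacuous.
\end{IEEEproof}

Let $d_{\rm st}$ be the best DMT of a channel-independent schedule. Let $d_{\rm gl}$ be the best DMT when the relay knows $A$, $B$ and $C$, which is the quantity studied in \cite{KV2}.

\begin{thm}\label{thm:gap}
On the $(2,2,2)$ channel, for all $1<r<3/2$,
\[
\max\{d_\DDF(r),\,d_{\rm st}(r)\}<d^*(r)<d_{\rm gl}(r).
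\]
\end{thm}

The proof is in Appendix~\ref{app:222}. The right inequality shows that the tradeoff of \cite{KV2} cannot in general be reached with receiver CSI. The left one gives a single-relay channel, with identically distributed links, on which dynamic QMF beats both DDF and every static schedule.

\subsection{Full-duplex relaying}

\begin{thm}\label{thm:fd}
If $k\leq3|m-n|+1$, then $d^*(r)=d_\FD(r)$ for all $r$. If $k>3|m-n|+1$ and $m\land n>k^2+k$, then $d^*(r)<d_\FD(r)$ for some $r$.
\end{thm}

The proof is in Appendix~\ref{app:fd}. The case $m=n$, $k=1$ of the first statement is known \cite{PAT,LVY,KV2}.

\begin{rem}
The introduction of the arXiv version of \cite{KV2} reports that $d_{\rm gl}=d_\FD$ whenever $m>n\geq k$. Theorem~\ref{thm:fd} proves this for $k\leq4$, even with receiver CSI. It fails for $(m,k,n)=(6,5,5)$. If the direct link has at most 4 degrees of freedom, an event of exponent $d_{6,5}(4)=2$, then the two cuts are at most $5-f$ and $4+2f$. Their minimum is at most $14/3$ for every $f$. Shrinking the event slightly, as in the converse above, gives $d_{\rm gl}(14/3)\leq2$. However, $d_\FD(14/3)=7/3$.
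\end{rem}

\section{Conclusion}
\label{sec:concl}

The optimal DMT of the MIMO half-duplex relay channel with receiver CSI is given by \eqref{eq:main}, and in finite form by \eqref{eq:finite}. It is approached by QMF with the listening rule \eqref{eq:rule}, which depends on the source-relay channel through a single scalar. In general this tradeoff differs from the DDF, static and global-CSI tradeoffs. Two questions are not settled here. One is a simple description of all triples $(m,k,n)$ for which $d^*=d_{\rm gl}$. The other is the exact DMT at a fixed block length $l$, which we have located only between $D(r+K/l)$ and $D(r)$.

\appendices

\section{Proofs of Lemmas~\ref{lem:tail} and~\ref{lem:low}}
\label{app:exp}

\subsection{Appending one column}

Let $M$ have $p$ rows, and form $M'$ by appending an independent standard Gaussian column. Let $\mu_1\geq\dots\geq\mu_p$ be the eigenvalues of $\rho^{-1}I+MM^\dagger$, and define $\mu'$ from $M'$ in the same way. Let $g_1,\dots,g_p$ be the coordinates of the new column in a corresponding orthonormal eigenbasis for $M$. They are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of everything revealed earlier.

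Write $\sigma_i$ for the $i$th elementary symmetric function. The matrix determinant lemma gives
\begin{equation}\label{eq:sym}
\sigma_i(\mu')=\sigma_i(\mu)+\sum_{h=1}^p|g_h|^2\,\sigma_{i-1}(\mu\setminus\mu_h).
\end{equation}

Let $N,N':(0,1)\to\{0,\dots,p\}$ be step functions with $N'-N\in\{0,1\}$. Put
\[
\alpha_i=\int_0^1\mathbf 1\{N<i\}\,dt,\qquad S_i=\alpha_1+\dots+\alpha_i=\int_0^1(i-N)^+dt,
\]
and define $\alpha'_i,S'_i$ from $N'$. Treating the cases $N'=N$ and $N'=N+1$ separately gives
\[
\tau_i:=S'_i-S_{i-1}=\int_0^1\mathbf 1\{N'=N<i\}\,dt,\qquad \sum_i\tau_i=\int_0^1(p-N)\mathbf 1\{N'=N\}\,dt.
\]
We call $\sum_i\tau_i$ the \emph{cost} of the column.

Suppose a block of $J$ columns raises the rank at level $t$ from $N_0$ to $N_1$. Then $J-N_1+N_0$ of its columns leave that rank unchanged. The block thus contributes at least
\begin{equation}\label{eq:block}
(J-N_1+N_0)(p-N_1)
\end{equation}
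to the integrand of the total cost. Equality holds if all the increases come first, in which case we call the block \emph{greedy}.

\subsection{Proof of Lemma~\ref{lem:tail}}

Outside an event whose probability decays faster than every power of $\rho$, we have $\|A\|_F^2+\|B\|_F^2+\|C\|_F^2\leq L:=(\log\rho)^2$. Assume this, and take $N=N_M$ and $N'=N_{M'}$. Then $\rho^{-\alpha_i}\leq\mu_i\leq(L+1)\rho^{-\alpha_i}$, and similarly for $\mu'$.

The term $h=i$ in \eqref{eq:sym} gives $|g_i|^2\mu_1\cdots\mu_{i-1}\leq\sigma_i(\mu')$. Therefore $|g_i|^2\leq\rho^{-\tau_i+o(1)}$, uniformly. If $\kappa$ is the total cost of a sequence of appended columns, it follows that
\[
\rho^\kappa\leq\rho^{o(1)}\prod|g|^{-2},
\]
where the product runs over all their coordinates. These are i.i.d., and $E|g|^{-2s}<\infty$ for $0<s<1$. Markov's inequality with $s\uparrow1$ gives $\Pr\{\kappa\geq d\}\dle\rho^{-d}$.

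By \eqref{eq:block}, we have the following lower bounds on costs:
\begin{center}
\begin{tabular}{ll}
building $A$ by columns & $\int(m-N_A)(n-N_A)$,\\
appending $B$ to $A$ & $\int(n-N_U)(k+N_A-N_U)$,\\
appending $C^\dagger$ to $A^\dagger$ & $\int(m-N_V)(k+N_A-N_V)$,\\
building $C$ alone & $\int(m-N_C)(k-N_C)\geq c(\hat y)$.
\end{tabular}
\end{center}
By Lemma~\ref{lem:F}(i), the first, second and fourth sum to at least $F_D(\hat a,\hat u)+c(\hat y)$. The first and third sum to at least $F_S(\hat a,\hat v)$.

For the first three together, the integrand is an affine function plus $\frac12[u^2+(u-a)^2+v^2+(v-a)^2]$, evaluated at $(N_A,N_U,N_V)$. The function $G$ is this polynomial plus $\frac12[\omega(u)+\omega(u-a)+\omega(v)+\omega(v-a)]$. So the argument of Lemma~\ref{lem:F}(i) bounds their sum below by $G(\hat a,\hat u,\hat v)$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:low}}

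Prescribe step functions $0=N_0,N_1,N_2,\dots$ with values at most $p$ and increments in $\{0,1\}$, one for each column of a Gaussian matrix. Require $\frac12\rho^{-\tau_i}\leq|g_i|^2\leq\rho^{-\tau_i}$ for every coordinate of every column. This event has probability $\asymp\rho^{-\kappa}$, where $\kappa$ is the total prescribed cost. We claim that on it, after each column,
\begin{equation}\label{eq:track}
\mu_i\asymp\rho^{-\alpha_i}\quad(1\leq i\leq p),\qquad\text{and hence}\qquad \ld(M)=\Big(\int_0^1N\,dt\Big)\log\rho+O(1).
\end{equation}

The claim is true for the empty matrix. For the induction step, all terms in \eqref{eq:sym} are nonnegative, and the term $h=i$ has order $\rho^{-S'_i}$. None of the others has larger order:
\begin{itemize}
\item The term $\sigma_i(\mu)$ has exponent $S_i\geq S'_i$, because $\alpha_j\geq\alpha'_j$ for all $j$.
\item For $h>i$ the exponent is $S_{i-1}+\tau_h\geq S_{i-1}+\tau_i=S'_i$.
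\item For $h<i$ the exponent is $S_i-\alpha_h+\tau_h=S_i-S_h+S'_h\geq S'_i$.
\end{itemize}
Thus $\mu'_1\cdots\mu'_i\asymp\sigma_i(\mu')\asymp\rho^{-S'_i}$ for every $i$, which proves \eqref{eq:track}.

For (a), use greedy blocks for $A$ and $B$ that end at $\lfloor a+t\rfloor$ and $\lfloor u+t\rfloor$. The total cost is $F_D(a,u)$.

For (b), put $b_t=\lfloor b+t\rfloor$ and $v_t=\lfloor v+t\rfloor$. Let $\Omega$ be the event obtained by building $C^\dagger$ greedily up to $v_t\land k$. Its cost is $c(v)$. On $\Omega$, the $i$th largest eigenvalue of $C^\dagger C$ is $O(\rho^{-\gamma_i})$, where $\gamma_i=\int\mathbf 1\{v_t\land k<i\}\,dt$. Also $\sum_{i=1}^m(1-\gamma_i)=v\land k$, which gives the bound on $\ld(C)$.

Fix $C\in\Omega$, and use eigenvectors of $C^\dagger C$, in order of increasing eigenvalue, as the basis of $\mathbb C^m$. This changes neither the law of $A$ nor the values of $\ld(A)$ and $\ld(V)$.

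\emph{Case $v<k$.} At level $t$, keep the rank of $A$ at zero through the first $m-v_t$ columns, and then raise it greedily to $b_t$. The integrand of the cost is
\[
n(m-v_t)+(v_t-b_t)(n-b_t)=q_S(b_t,v_t)-(m-v_t)(k-v_t).
\]
So the cost is $F_S(b,v)-c(v)$. After column $j$ we have $\alpha_1\geq\gamma_{m+1-j}$. By \eqref{eq:track}, column $j$ of $A$, and hence of $V$, has squared norm $O(\rho^{-\gamma_{m+1-j}})$. Hadamard's inequality gives $\ld(V)\leq v\log\rho+O(1)$.

\emph{Case $v\geq k$.} Now $c(v)=0$, and the first $m-k$ columns of $C$ vanish. Raise the rank of $A$ greedily to $v_t-k$ on these columns, and then greedily to $b_t$ on the last $k$ columns. The integrand of the cost is
\[
(m-v_t)(n-v_t+k)+(v_t-b_t)(n-b_t)=q_S(b_t,v_t).
\]
The first $m-k$ columns of $V$ contribute $(v-k)\log\rho+O(1)$ to $\ld(V)$. Each remaining column has bounded norm, so it adds at most $\log\rho+O(1)$. Again $\ld(V)\leq v\log\rho+O(1)$.

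In both cases $\ld(A)=b\log\rho+O(1)$ by \eqref{eq:track}. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:code} and~\ref{lem:cut}}
\label{app:code}

\subsection{Proof of Lemma~\ref{lem:code}}

Let $L=(\log\rho)^2$. If $x\in\mathbb C^p$ has i.i.d.\ entries uniform on the unit disc, then for every matrix $M$ and vector $z$,
\begin{equation}\label{eq:ball}
\Pr\{\|\sqrt\rho Mx-z\|\leq2L\}\leq e^p(1+4L^2)^p\,2^{-\ld(M)}.
\end{equation}
Indeed, the density of $x$ is at most $e^p$ times the standard Gaussian density. For a Gaussian vector, the coordinate along a singular direction with singular value $s$ meets its constraint with probability at most $1\land(4L^2/\rho s^2)\leq(1+4L^2)/(1+\rho s^2)$.

\emph{Encoding.} Draw $\lceil\rho^{lr}\rceil$ source codewords $X(w)\in\mathbb C^{m\times l}$ with i.i.d.\ entries uniform on the unit disc. The relay listens for $j=\lceil fl\rceil$ symbols. It rounds its observations entrywise to Gaussian integers, obtaining $\tilde Y$. It also rounds $C$ to the lattice $\rho^{-1/2}\mathbb Z[\sqrt{-1}]$, obtaining $\tilde C$. Every possible label $\ell=(j,\tilde C,\tilde Y)$ has an independent codeword $X_R(\ell)$, whose first $j$ columns are zero and whose other entries are uniform on the unit disc. The relay sends the codeword of its label. Both power constraints hold.

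\emph{Decoding.} Let $X^{j}(w)$ denote the first $j$ columns of $X(w)$. The destination accepts $w'$ if some label $\ell'=(j',\tilde C',\tilde Y')$ with $\|\tilde C'\|_F\leq L$ satisfies
\begin{align}
j'\,\ld(A)+(l-j')\ld(U)&\geq(lr'-n)\log\rho,\label{eq:t1}\\
\|\tilde Y'-\sqrt\rho\,\tilde C'X^{j'}(w')\|_F&\leq L,\label{eq:t2}\\
\|Y_D-\sqrt\rho\,AX(w')-\sqrt\rho\,BX_R(\ell')\|_F&\leq L.\label{eq:t3}
\end{align}
It declares an error unless exactly one message is accepted.

\emph{Analysis.} We may assume that all channel and noise matrices have squared Frobenius norm at most $L$, since the contrary event has probability smaller than every power of $\rho$. Suppose that both cuts are at least $r'$. As $fl\leq j\leq fl+1$, the true message and label pass all the tests for large $\rho$. Moreover, $j\,\ld(V)+(l-j)\ld(A)\geq lr'\log\rho$.

Fix a wrong message $w'$. Its codeword is independent of $Y_D$, of the true label and of the relay codebook.

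First consider the true label. Let $\tilde V$ be $V$ with $C$ replaced by $\tilde C$. Since $\sqrt\rho(C-\tilde C)$ is bounded, $\ld(\tilde V)=\ld(V)+O(1)$. Apply \eqref{eq:ball} with $M=\tilde V$ to the first $j$ columns of $X(w')$, and with $M=A$ to the rest. The probability that \eqref{eq:t2} and \eqref{eq:t3} both hold is at most $\rho^{-lr'+o(1)}$.

Now consider the other labels. There are $\rho^{km+o(1)}$ choices of $(j',\tilde C')$. For each of them, and for each value of $X(w')$, at most $(2L+1)^{2kl}=\rho^{o(1)}$ values of $\tilde Y'$ satisfy \eqref{eq:t2}. The corresponding relay codewords are independent of $Y_D$ and $X(w')$, and their law depends only on $j'$. The union over $\tilde Y'$ therefore costs at most a factor $\rho^{o(1)}$ times the probability of \eqref{eq:t3} for a fresh pair of codewords. By \eqref{eq:ball}, with $M=A$ on the first $j'$ columns and $M=U$ on the rest, and by \eqref{eq:t1}, that probability is at most $\rho^{-lr'+n+o(1)}$.

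Summing over $w'$ bounds the probability of accepting a wrong message by $\rho^{-K+km+n+o(1)}=\rho^{-m(n+k)+o(1)}$. Averaging over the fading and selecting a code from the ensemble proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:cut}}

Fix the channel, and let $s_i$ be the relay's mode at time $i$. The law of $s_i$ depends on the channel only through $C$, because the source has no CSI and the relay observes nothing that involves $A$ or $B$. The noise at time $i$ is independent of $s_i$ and of the inputs at that time.

For the destination cut, the chain rule gives
\[
I(W;Y_D)\leq\sum_i\big[1+h(Y_D[i]\mid s_i)-h(Z_D[i])\big].
\]
For the source cut, reveal the relay's observations and private randomness to the destination. Then $s_i$ and $X_R[i]$ are functions of the past, so
\[
I(W;Y_D)\leq\sum_i\big[h(Y_D[i]-\sqrt\rho BX_R[i],\,Y_R[i]\mid s_i)-h(Z_i\mid s_i)\big].
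\]
Here $Z_i$ is the noise in the outputs present at time $i$.

Given the mode, each entropy difference is that of a Gaussian channel with some matrix $M$. In the first bound, $M=A$ while the relay listens and $M=U$ while it transmits. In the second, $M=V$ and $M=A$, respectively. If the conditional input energy is $E$, the difference is at most
\[
\log\det(I+\rho EMM^\dagger)\leq\ld(M)+(n+k)\log(1+E).
\]
Average over times and modes. By Jensen's inequality the last term contributes at most $(n+k)\log(1+m+k)$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:finite}}
\label{app:finite}

Call $(P,Q)$ \emph{admissible} if $F_S(Q)\leq d$ and $F_D(P)\leq d-c(v)$. By \eqref{eq:main}, $r^*(d)$ is the minimum over admissible pairs of
\[
R(P,Q)=\min_{f\in[0,1]}\max\{R_D(P,f),R_S(Q,f)\}.
\]
If $\max\{a,b\}<u\land v$, the two cuts cross at an interior $f$, and $R(P,Q)=(uv-ab)/(u+v-a-b)$. Together with $D\leq d_\FD$, this shows that $r^*(d)$ is at most the right side of \eqref{eq:finite}.

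For the reverse inequality, we may assume that $r:=r^*(d)<r_\FD(d)$. By \eqref{eq:big}, every admissible pair has $u,v>r$. For such a pair, eliminating $f$ shows that $R(P,Q)\leq r$ if and only if
\begin{equation}\label{eq:psi}
a<r,\qquad b<r,\qquad \psi:=(r-a)(r-b)-(u-r)(v-r)\geq0.
\end{equation}

Take an optimal $(P,Q,f)$, and replace $b$ by $b(v)$. Put $e(v)=d-c(v)$, which lies in $[0,F_D(0,0)]$. Shrink $P$ toward the origin until $F_D(P)=e(v)$. Then slide it along the level segment in its triangle to an end at which $R_D(\cdot,f)$ is no larger. Now $P\in\mathcal P(e(v))$. If $v$ is critical we are done, by \eqref{eq:psi}.

Otherwise, let $J$ be the closed interval between the critical values on either side of $v$. These exist because both ends of the range of $v$ are critical. On $J$, the functions $c$ and $b(\cdot)$ are affine. Indeed, near a noncritical value, either $b(v)=(v-k)^+$ or $(b(v),v)$ follows a level segment of $F_S$ inside a triangle.

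If $c$ is constant on $J$, keep $P$ and $f$ fixed. Move $v$ to an end of $J$ at which the affine function $R_S((b(v),v),f)$ is no larger.

If $c$ is not constant on $J$, then $J\subset[0,m\land k]$, so $b(v)$ is nonincreasing on $J$. In the interior of $J$, the increasing function $e(v)$ avoids the values of $q_D$ at integer points. Hence $P$ extends to an affine path $P(v)\in\mathcal P(e(v))$, $v\in J$, along a single edge. Edges have direction $(1,0)$, $(0,1)$ or $(1,1)$, and $F_D$ is decreasing, so both coordinates of $P(v)$ are nonincreasing.

Along this path, $\psi$ is a polynomial in $v$ of degree at most two. Its coefficient of $v^2$ is $\dot a\dot b-\dot u\geq0$, where dots denote derivatives in $v$. Being convex, $\psi$ stays nonnegative from the starting point to one of the ends of $J$. On that segment $(r-a)(r-b)>0$, so $a$ and $b$ stay below $r$. Thus \eqref{eq:psi} holds at a critical value. \hfill$\blacksquare$

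\section{Proofs of Theorems~\ref{thm:222} and~\ref{thm:gap}}
\label{app:222}

For $m=k=n=2$ the functions $F_D$ and $F_S$ coincide, and
\begin{equation}\label{eq:F222}
F_D(a,u)=\max\{8-2a-3u,\ 7-2a-2u,\ 6-3a-u,\ 6-a-2u\}.
\end{equation}
The values at $(0,0),(0,1),(0,2),(1,1),(1,2),(2,2)$ are $8,5,4,3,1,0$. Also $c(v)=2-v$ on $[1,2]$.

\subsection{Proof of Theorem~\ref{thm:222}}

\emph{The range $r\leq1$.} Here $d_\FD(r)=8-5r$. Given $(P,Q)$, put $\eta=1\land(2-v)$ and $\phi=(2+\eta)/5$. We claim that
\[
F_S(Q)\geq8-5R_S(Q,\phi),\qquad c(v)+F_D(P)\geq8-5R_D(P,\phi).
\]
For $v\leq1$, the first inequality is the first term of \eqref{eq:F222}. For $v=2-\eta$, its right side equals $\eta(7-2b-2v)+(1-\eta)(6-3b-v)$. For the second inequality, use $c(v)\geq\eta$ and $\eta+F_D\geq8-(2+\eta)a-(3-\eta)u$. The latter is affine in $\eta$, and follows at $\eta=0$ and $\eta=1$ from the first two terms of \eqref{eq:F222}.

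A feasible $f$ in \eqref{eq:main} has either $f\geq\phi$ or $f\leq\phi$, so one of the two cuts at $\phi$ is at most $r$. Hence $D(r)\geq8-5r$.

\emph{The range $0<d\leq1$.} The only candidate in the inner minimum of \eqref{eq:finite} is $P=Q=(2-d,2)$. It gives $r^*(d)=2-d/2$, which is less than $r_\FD(d)=2-d/3$.

\emph{The range $d=1+\epsilon$, $0<\epsilon<2$.} Apart from a point with $a=u$, which \eqref{eq:finite} excludes, $\mathcal P(1+\epsilon)$ consists of
\[
P_1(\epsilon)=(1-\tfrac\epsilon3,\,2),\qquad P_2(\epsilon)=(1-\tfrac\epsilon4,\,2-\tfrac\epsilon4),\qquad P_3(\epsilon)=(1,\,2-\tfrac\epsilon2).
\]
The candidates for $Q$ are these three points and, when $\epsilon<1/2$, the point $(1+\epsilon,2-\epsilon)$. The last is paired with $P=(1,2)$ and gives $R=3/2$. For the others, write $d-c(v)=1+\epsilon'$. The values of $2-R(P,Q)$ are as follows.
\[
\renewcommand{\arraystretch}{1.8}
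\begin{array}{c|c|ccc}
Q&\epsilon'&P_1(\epsilon')&P_2(\epsilon')&P_3(\epsilon')\\\hline
P_1(\epsilon)&\epsilon&\frac{3+\epsilon}6&\frac{(4+\epsilon)(3+\epsilon)}{4(6+\epsilon)}&z_1:=\frac{6+2\epsilon}{12-\epsilon}\\
P_2(\epsilon)&\frac{3\epsilon}4&\frac{(4+\epsilon)^2}{4(8+\epsilon)}&z_2:=\frac{16+7\epsilon}{32}&\frac{32+8\epsilon-3\epsilon^2}{64-12\epsilon}\\
P_3(\epsilon)&\frac\epsilon2&\frac{6+\epsilon}{12-2\epsilon}&\frac{16+2\epsilon-\epsilon^2}{32-8\epsilon}&\frac{8-\epsilon^2}{16-6\epsilon}
\end{array}
\]
Cross-multiplying shows that the other entries of the second row are less than $z_2$, and that the other entries of the first row are less than $z_1$. The entries of the third row are also less than $z_1$: the three comparisons reduce to $\epsilon(2-\epsilon)>0$, $\epsilon(2-\epsilon)(4+\epsilon)>0$ and $\epsilon(4-\epsilon^2)>0$. Finally, $2-r_\FD(d)=(1+\epsilon)/3<z_1$, because $(2-\epsilon)(3-\epsilon)>0$. Hence
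\begin{equation}\label{eq:z}
2-r^*(1+\epsilon)=\max\{z_1,z_2\}.
\end{equation}
We have $z_2\geq z_1$ exactly when $\epsilon\leq4/7$, and $\epsilon=4/7$ corresponds to $r=11/8$. Inverting \eqref{eq:z} gives the two middle branches of the theorem. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:gap}}

\emph{Static schedules and DDF.} Write $r=3/2-\epsilon/4$ with $0<\epsilon<2$. At $f=1/2$, the point $P_2(\epsilon)$ makes both cuts equal to $r$. So for any fixed $f$, it makes one of the cuts at most $r$. Lemma~\ref{lem:cut} and Lemma~\ref{lem:low}(a), transposed in the case of the source cut, give $d_{\rm st}(r)\leq1+\epsilon=7-4r$.

Both $z_1$ and $z_2$ are less than $1/2+\epsilon/4$, so $d^*(r)>7-4r$ by \eqref{eq:z}. Taking $y=r$ in \eqref{eq:ddf} gives $d_\DDF(r)\leq4-2r<7-4r$.

\emph{Global CSI.} A relay that knows all three matrices can equalize the cuts. Both then equal $g(\hat a,\hat u,\hat v)$, where
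\[
g(a,u,v)=a+\frac{(u-a)(v-a)}{u+v-2a}
\]
and $g(a,a,a)=a$. Lemmas~\ref{lem:tail} and~\ref{lem:code} give $d_{\rm gl}(r)\geq\min\{G:g\leq r\}$, which is the achievability half of the characterization in \cite{KV2}. By compactness, it is enough to show that $G\leq1+\epsilon$ implies $2-g<\max\{z_1,z_2\}$, for $0<\epsilon<2$.

Cut the domain of $G$ along the planes on which a coordinate, or a difference of two coordinates, is an integer. The pieces are simplices on which $G$ is affine, and their edges join integer points that differ by a $0$--$1$ vector. Since $g$ is concave, it suffices to check integer points with $G\leq1+\epsilon$ and points on these edges with $G=1+\epsilon$.

The only integer points with $G<3$ are $(2,2,2)$ and $(1,2,2)$. There $G=0,1$ and $2-g=0,\frac12$, respectively. Up to exchanging $u$ and $v$, the edges that cross the level $1+\epsilon$ are the following.
\[
\renewcommand{\arraystretch}{1.6}
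\begin{array}{c|cc|ccccc}
\text{from}&\multicolumn{2}{c|}{(2,2,2)}&\multicolumn{5}{c}{(1,2,2)}\\
\text{to}&(1,1,2)&(1,1,1)&(1,1,2)&(0,2,2)&(1,1,1)&(0,1,2)&(0,1,1)\\\hline
G\text{ at the far end}&3&5&3&4&5&5&6\\
2-g\text{ at the crossing}&\frac{1+\epsilon}3&\frac{1+\epsilon}5&\frac2{4-\epsilon}&\frac12+\frac\epsilon6&\frac12+\frac\epsilon8&\frac{(4+\epsilon)^2}{4(8+\epsilon)}&\frac12+\frac\epsilon5
\end{array}
\]
The first three values of $2-g$ are less than $z_1$, and the last four are less than $z_2$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:fd}}
\label{app:fd}

Assume that $\delta=m-n\geq0$. The case $m<n$ follows by exchanging $m$ with $n$, the two cuts, and $f$ with $1-f$. This is legitimate because the first part below uses only $c\geq0$, and the second part uses only points at which $c=0$.

For an integer $0\leq j<n$, put
\[
\lambda=k+\delta+2j+1,\qquad \phi=\frac{j+\delta+1}\lambda,\qquad \Lambda(r)=\lambda(n-r)-j(j+1).
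\]
Then $d_\FD(r)=\Lambda(r)$ whenever $j\leq n-r\leq j+1$. Direct expansion gives two identities. With $\beta=u-a$ and $i=n-u-j-1$,
\begin{equation}\label{eq:idD}
q_D(P)-\Lambda(R_D(P,\phi))=\tfrac12\big[(i+1)^2+\beta^2+(i+\beta)^2-1\big].
\end{equation}
With $s=v-b$ and $i=n-b-j-1$,
\begin{equation}\label{eq:idS}
q_S(Q)-\Lambda(R_S(Q,\phi))=\delta k-T(s,i),\qquad T(s,i)=sk+si-s^2-i^2-i.
\end{equation}

\emph{Sufficiency.} At integer points \eqref{eq:idD} is nonnegative, since the three squares cannot all vanish. The maximum of $T$ over $\mathbb R^2$ is $(k^2-k+1)/3$. If $k\leq3\delta+1$, this is at most $\delta k+1/3$, so \eqref{eq:idS} is also nonnegative at integer points.

Integrating along staircases gives $F_D(P)\geq\Lambda(R_D(P,\phi))$ and $F_S(Q)\geq\Lambda(R_S(Q,\phi))$ everywhere. For any feasible triple in \eqref{eq:main}, one of the two cuts at $\phi$ is at most $r$. Hence $D(r)\geq\Lambda(r)$. Choosing $j$ with $j\leq n-r\leq j+1$ gives $D(r)\geq d_\FD(r)$.

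\emph{Necessity.} Let $k\geq3\delta+2$ and $n>k^2+k$. Take $j=k^2$, let $s$ be the integer nearest to $(2k-1)/3$, and let $i=\lfloor(s-1)/2\rfloor$. Then $1\leq s\leq k$, and
\[
T(s,i)=sk-s^2+\Big\lfloor\frac{(s-1)^2}4\Big\rfloor\geq\frac{(2k-1)^2}{12}-\frac34\Big(s-\frac{2k-1}3\Big)^2\geq\frac{k^2-k}3>\delta k.
\]
The corresponding integer point $Q$ lies in $\Pi_S$. Put $r=R_S(Q,\phi)$. Then
\[
n-r=j+1+\Big(i-\frac s2\Big)+\frac{s(k-\delta-1)}{2\lambda}.
\]
Here $i-s/2\in\{-1,-\frac12\}$ and the last term lies in $(0,\frac12)$. So $j<n-r<j+1$, and \eqref{eq:idS} gives $F_S(Q)<d_\FD(r)$.

The expression \eqref{eq:idD} vanishes at $(i,\beta)=(-1,0),(0,0),(-1,1)$. At these points $n-R_D(P,\phi)$ equals $j$, $j+1$ and $j+\phi$, respectively. A convex combination of them, with positive weight on the third, gives a point $P$ with $u>a$, $R_D(P,\phi)=r$ and $F_D(P)\leq d_\FD(r)$.

Now take $f$ slightly larger than $\phi$. Then $R_D(P,f)<r$, so $P$ can be moved to make $F_D(P)<d_\FD(r)$ while keeping $R_D(P,f)\leq r$. Shrinking $Q$ slightly restores $R_S(Q,f)\leq r$ and preserves $F_S(Q)<d_\FD(r)$. By \eqref{eq:big}, both $u$ and $v$ exceed $r>n-j-1\geq k$, so $c$ vanishes at both. Thus $D(r)<d_\FD(r)$. \hfill$\blacksquare$

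\end{document}
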